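\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Leb}{\mathcal{L}}
\newcommand{\eps}{\epsilon}
\newcommand{\hd}{\widehat d_p}
\newcommand{\hB}{\widehat B}
\newcommand{\hX}{\widehat X}
\newcommand{\hE}{\widehat E}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Span}{span}

\title{Hausdorff volume of equisingular submanifolds:\\
a short proof through the end-point map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ghezzi and Jean which computes the
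Hausdorff dimension and the Hausdorff volume of an equisingular submanifold of
a sub-Riemannian manifold. We first write the rescaled end-point map as an
iterated integral. From this formula we obtain the diameter and the volume of
small balls with a moving center, and a covering argument then gives the
theorem. Neither the Ball-Box Theorem nor any distance estimate is used.
Finally we recover by linear algebra the size of the density near the singular
set.
\end{abstract}

\tableofcontents

\section{Introduction}

A sub-Riemannian distance defines a spherical Hausdorff measure on every
submanifold, and one would like to compare this measure with a smooth volume.
For an equiregular manifold, the Hausdorff dimension was found by Mitchell
\cite{Mit}, and the density was expressed in terms of the nilpotent
approximation by Agrachev, Barilari and Boscain \cite{ABB}. Ghezzi and Jean
\cite[Theorem~5.3]{GJ} extended both results to every \emph{equisingular}
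submanifold $N$, which may consist entirely of singular points. The Hausdorff
dimension of $N$ is an integer $Q_N$ read on the flag of the distribution, and
the Hausdorff volume of $N$ has density
\begin{equation}\label{theta}
\theta(p)=\frac{\big(\diam_{\hd}(T_pN\cap\hB_p)\big)^{Q_N}}
{\hat\mu^p(T_pN\cap\hB_p)}
\end{equation}
with respect to a smooth volume $\mu$ on $N$. Here $\hd$ and $\hB_p$ are the
distance and the unit ball of the nilpotent approximation at $p$, and
$\hat\mu^p$ is the blow-up of $\mu$. Our aim is a simpler proof of this
theorem, in full generality (Theorem~\ref{main}).

The difficulty is one of uniformity. The balls of a covering have arbitrary
centers, so one has to blow up the manifold around a point which moves. In
\cite{GJ} this rests on Bella\"iche's quantitative comparison between $d$ and
$\hd$ \cite[Theorem~7.32]{Bel}, and on the further fact, quoted from
\cite{Jean}, that its constants are continuous along $N$. The continuity of the
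numerator and of the denominator of \eqref{theta} and two uniform limits are
then established one by one, and the proof ends with Vitali's theorem and the
differentiation of Radon measures. Federer densities can replace the last step,
but they need the same uniform limits \cite[Section~1.3]{GJ2}.

A more recent way to uniformity is to rescale the vector fields and to prove
that the distance is stable under their convergence. Such stability theorems
are due to Antonelli, Le Donne and Nicolussi Golo (see
\cite[Appendix~C]{ALN} for smooth fields) and to Don and Magnani \cite{DM}, who
deduce a uniform nilpotent approximation near regular points. One must then
prove that the rescaled fields converge uniformly in the base point, compare
trajectories by Gronwall's lemma, and pass from distances in a chart to
distances in the manifold.

We avoid all these steps by rescaling the end-point map. By the very definition
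of privileged coordinates, the rescaled map is given by an exact formula, see
\eqref{E}, in which the radius may be set equal to zero and the center is a
harmless parameter. This formula and the openness of submersions show that the
rescaled distances converge when the center and the radius vary
\emph{together}. The joint limit gives at once the continuity of $\theta$ and
the identity $\cS^{Q_N}_N=\theta\mu$, and no differentiation theorem is needed.
From sub-Riemannian geometry the proof takes only what is needed to state the
theorem: the Chow--Rashevskii theorem and the construction of the nilpotent
approximation at one point.

The tools are classical, and only their combination is claimed here. Formula
\eqref{E} is the Chen--Fliess expansion \cite{Fl} with integral remainder.
Expansions of trajectories are a familiar approach to homogeneous
approximations, see \cite{AM,SI}. Rescaled end-point maps at a fixed base point
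appear in \cite{RR}, where their convergence is derived from that of the vector
fields. Correcting an end-point by means of an open map is also an ingredient
of \cite{ALN}. The origin of each lemma is indicated where it is stated.

The paper is organized as follows. Section~\ref{defs} fixes the definitions and
Section~\ref{proof} contains the whole proof. Section~\ref{appl}, on which the
proof does not depend, treats the equiregular case. It also gives a short proof
of the estimate of the density near singular points, for which \cite{GJ} uses a
uniform Ball-Box Theorem.

\section{Definitions}\label{defs}

\subsection{Hausdorff and smooth volumes}

Let $(N,d)$ be a metric space, with open balls $B_N(q,r)$. For $E\subset N$,
let $\cS^Q_{N,\delta}(E)$ be the infimum of $\sum_i(\diam B_i)^Q$ over the
countable coverings of $E$ by balls of $N$ of diameter at most $\delta$. The
\emph{spherical Hausdorff measure} is the Borel measure
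$\cS^Q_N=\lim_{\delta\to0}\cS^Q_{N,\delta}$. If it is nonzero and
$\sigma$-finite, then $Q$ is the Hausdorff dimension $\dim_HN$. The
\emph{Hausdorff volume} of $N$ is $\mathrm{vol}^N_H=\cS_N^{\dim_HN}$.

A \emph{smooth volume} on a manifold is a measure with a smooth positive
density in every chart, for instance the measure of a volume form. We write
$s\asymp_C t$ when $t/C\le s\le Ct$.

\subsection{Sub-Riemannian manifolds}

Let $M$ be a connected $n$-dimensional manifold and let $X_1,\dots,X_m$ be
smooth bracket generating vector fields, not necessarily independent. Every
structure considered in \cite{GJ}, rank-varying or not, is generated by such a
family \cite[Section~2.2]{GJ}. A \emph{control} is a function
$u\in L^1([0,T],\R^m)$, with $T$ arbitrary, and its \emph{trajectories} are the
solutions of $\dot\gamma=\sum_iu_iX_i(\gamma)$. We set
$\|u\|=\int_0^T|u(t)|\,dt$ and write $uv$ for $u$ followed by $v$. The distance
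$d(q,q')$ is the infimum of $\|u\|$ over the controls steering $q$ to $q'$, and
its open balls are denoted by $B(q,r)$. By the Chow--Rashevskii theorem, $d$ is
finite and induces the topology of $M$.

For a multi-index $I=(i_1,\dots,i_l)$ of length $|I|=l$, we denote by $X^I$ the
differential operator $X_{i_1}\cdots X_{i_l}$ and by $X_I$ the bracket
$[X_{i_1},[\dots,X_{i_l}]\dots]$. Let $\bD^s$ be the $C^\infty(M)$-module
generated by the $X_I$ with $|I|\le s$, and $\bD^s_p\subset T_pM$ its space of
values at $p$. By the Jacobi identity, $[\bD^s,\bD^t]\subset\bD^{s+t}$.

Coordinates $(x_1,\dots,x_n)$ centered at $p$ are \emph{privileged}, with
positive integer weights $w_1,\dots,w_n$, if
\begin{equation}\label{priv}
\bD^s_p=\Span\{\partial_{x_j}\mid w_j\le s\}\ \text{ for all }s,
\qquad\text{and}\qquad X^Ix_j(p)=0\ \text{ whenever }|I|<w_j .
\end{equation}
Set $\delta_\eps x=(\eps^{w_1}x_1,\dots,\eps^{w_n}x_n)$. In privileged
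coordinates the fields $\eps\,\delta_\eps^*X_i$ converge in
$C^\infty_{\rm loc}(\R^n)$, as $\eps\to0$, to bracket generating fields
$\hX_i$, which form the \emph{nilpotent approximation} at $p$
\cite[Section~5]{Bel}. Their distance $\hd$ is homogeneous, that is,
$\hd(\delta_\eps x,\delta_\eps y)=\eps\,\hd(x,y)$ for $\eps>0$. We set
$\hB_p=\{x\mid\hd(0,x)<1\}$.

\subsection{Equisingular submanifolds}

A connected embedded submanifold $N\subset M$ of dimension $k$ is
\emph{equisingular} if, for every $s$, neither $\dim\bD^s_q$ nor
$n^N_s=\dim(\bD^s_q\cap T_qN)$ depends on $q\in N$. We assume $k\ge1$, the case
of a point being trivial, and we set
$$
Q_N=\sum_{s\ge1}s\,(n^N_s-n^N_{s-1}),\qquad n_0^N=0 .
$$
We give $N$ the restriction of $d$, so that $B_N(q,r)=N\cap B(q,r)$.

A chart $\varphi:U\to\R^n$ \emph{straightens} $N$ if
$N\cap U=\varphi^{-1}(\R^k)$, where $\R^k$ stands for $\R^k\times\{0\}$. If such
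a chart is privileged at $p\in N$, then $Q_N=w_1+\dots+w_k$ by \eqref{priv}. The
chart identifies $T_pN$ with $\R^k$, and a smooth volume $\mu$ on $N$ reads
$J\Leb^k$, where $\Leb^k$ is the Lebesgue measure. We set
$\hat\mu^p=J(0)\Leb^k$. (In \cite{GJ} this measure is introduced as a Haar
measure, and it is put in the present form in the proof of Proposition~5.1(iv).)
This gives a meaning to \eqref{theta}. The choice of the chart does not matter,
see Remark~\ref{indep}.

\section{Hausdorff measures on equisingular submanifolds}\label{proof}

In this section $N$ is equisingular, $\mu$ is a smooth volume on $N$, and
$p\in N$.

\subsection{Privileged coordinates along the submanifold}

We begin with coordinates which depend smoothly on their center. The statement
is that of \cite[Lemma~4.3]{GJ}, items (I) and (II). We prove it with a single
exponential, adapting a symmetry argument from \cite[Section~4]{Bel}.

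\begin{lemma}\label{charts}
There are a neighborhood $U$ of $p$ in $M$ and charts
$\varphi_q=(x^q_1,\dots,x^q_n):U\to\R^n$, depending smoothly on $q\in N\cap U$,
such that $\varphi_q$ straightens $N$ and is privileged at $q$, with weights
independent of $q$.
\end{lemma}

\begin{proof}
Take a basis of $T_pN$ adapted to the flag $(\bD^s_p\cap T_pN)_s$ and complete
it to a basis of $T_pM$ adapted to $(\bD^s_p)_s$. By equisingularity, the spaces
$\bD^s_q$ and $\bD^s_q\cap T_qN$ form smooth vector bundles over $N$. So the
basis extends to vector fields $Z_j\in\bD^{w_j}$ such that, for $q\in N$ near
$p$,
$$
T_qN=\Span\{Z_1(q),\dots,Z_k(q)\},\qquad
\bD^s_q=\Span\{Z_j(q)\mid w_j\le s\}.
$$
Set $\Phi_q(x)=\exp(\sum_jx_jZ_j)(q)$. Near $(p,0)$, the map
$(q,x)\mapsto(q,\Phi_q(x))$ is a local diffeomorphism from $N\times\R^n$ to
$N\times M$, and it restricts to one from $N\times\R^k$ to $N\times N$. Hence,
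for $U$ small, the charts $\varphi_q=\Phi_q^{-1}$ depend smoothly on $q$,
straighten $N$, and satisfy the first half of \eqref{priv} at $q$.

For the second half, let $f=x_j^q$. We show by induction on $l$ that
$$
Y_1\cdots Y_lf(q)=0\qquad\text{whenever }Y_a\in\bD^{s_a}
\text{ and }s_1+\dots+s_l<w_j .
$$
This is clear for $l=0$. Exchanging two adjacent factors changes the expression
by one of the same kind with $l-1$ factors, which is zero. So the expression is
symmetric. It depends on its first factor only through the value at $q$, hence
the same is true of every factor, and we may assume that $Y_a=Z_{i_a}$ with
$w_{i_1}+\dots+w_{i_l}<w_j$. By symmetry again, the expression is then a positive
multiple of the coefficient of $x_{i_1}\cdots x_{i_l}$ in
$$
\Big(\sum_ix_iZ_i\Big)^lf(q)=\frac{d^l}{dt^l}\Big|_{t=0}f(\Phi_q(tx))
=\frac{d^l}{dt^l}\Big|_{t=0}tx_j .
$$
This coefficient is zero, since the monomial has smaller weight than $x_j$.
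\end{proof}

\subsection{Blow-up with a moving center}

With these charts, define the rescaled distances
$$
d_{q,\eps}(x,y)=\frac1\eps\,
d\big(\varphi_q^{-1}(\delta_\eps x),\varphi_q^{-1}(\delta_\eps y)\big),
\qquad q\in N\cap U,\ \eps>0 .
$$
They are defined on any given compact set once $(q,\eps)$ is close to $(p,0)$.

\begin{proposition}\label{blow}
As $(q,\eps)\to(p,0)$ with $q\in N$ and $\eps>0$, the distances $d_{q,\eps}$
converge to $\hd$ uniformly on compact sets, and
\begin{equation}\label{lim}
\frac{\diam B_N(q,\eps)}{\eps}\to\diam_{\hd}(T_pN\cap\hB_p),\qquad
\frac{\mu(B_N(q,\eps))}{\eps^{Q_N}}\to\hat\mu^p(T_pN\cap\hB_p).
\end{equation}
Both limits are finite and positive.
\end{proposition}

We shall use the well-known fact that almost optimal controls can be chosen
regular. Its proof is Krener's maximal rank argument \cite{Kr}.

\begin{lemma}\label{reg}
Let $x,y\in\R^n$ and $\eta>0$. There are controls $v_\tau$, depending affinely
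on a parameter $\tau\in\R^l$, and a value $\tau_0$ with
$\|v_{\tau_0}\|<\hd(x,y)+\eta$, such that the following holds. The point to
which $v_\tau$ steers $x$ in the nilpotent approximation equals $y$ for
$\tau=\tau_0$ and, as a function of $\tau$, is a submersion at $\tau_0$.
\end{lemma}

\begin{proof}
Consider all the maps
$\tau\mapsto\exp(\tau_l\hX_{i_l})\circ\dots\circ\exp(\tau_1\hX_{i_1})(x)$, with
$l$ arbitrary and $\sum_a|\tau_a|<\eta/3$. Choose a map and a point $\tau_0$
where the rank is the largest possible. A small neighborhood of $\tau_0$ is sent
onto a submanifold $S$. Every $\hX_i$ is tangent to $S$, since otherwise one
more factor would raise the rank. All brackets are then tangent to $S$, so
$\dim S=n$. The image $x'$ of $\tau_0$ satisfies $\hd(x,x')<\eta/3$, so some
control $v$ with $\|v\|<\hd(x,y)+2\eta/3$ steers $x'$ to $y$. Let $v_\tau$ be the
control equal to $\tau_ae_{i_a}$ on $[a-1,a)$ for $a=1,\dots,l$, followed by $v$,
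where $(e_i)$ is the standard basis of $\R^m$. The flow of $v$ is a local
diffeomorphism, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{blow}]
\emph{The end-point map.} Fix $L>0$, let $\|u\|\le L$, and let $\gamma$ be the
trajectory of $\eps u$ starting at $q$, where for the moment $\eps\in\R$. Since
$d(p,\gamma(t))\le d(p,q)+|\eps|L$, for $(q,\eps)$ near $(p,0)$ the curve
$\gamma$ is defined on all of $[0,T]$ and stays in $U$. Moreover it tends to $p$
as $(q,\eps)\to(p,0)$, uniformly in $t$ and $u$. Starting from $f=x_j^q$, apply
$w_j$ times the identity
$$
f(\gamma(t))=f(q)+\eps\sum_i\int_0^tu_i(s)\,X_if(\gamma(s))\,ds .
$$
By \eqref{priv} all the constant terms vanish. We get
$\varphi_q(\gamma(T))=\delta_\eps E_{q,\eps}(u)$, where
\begin{equation}\label{E}
E_{q,\eps}(u)_j=\sum_{|I|=w_j}\ \int_{0<t_1<\dots<t_{w_j}<T}
u_{i_1}(t_1)\cdots u_{i_{w_j}}(t_{w_j})\;X^Ix^q_j(\gamma(t_1))\;
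dt_1\cdots dt_{w_j}.
\end{equation}
This expression makes sense for $\eps=0$ as well. Setting $\hE=E_{p,0}$, we have
three properties.
\begin{itemize}
\item[(a)] \emph{On $\{\|u\|\le L\}$, the map $\hE$ is bounded and
$E_{q,\eps}\to\hE$ uniformly.} Indeed $X^Ix_j^q(\gamma(t_1))$ tends uniformly to
$X^Ix^p_j(p)$, and the product in front of it has $L^1$ norm at most $L^{w_j}$.
\item[(b)] \emph{If $u_\tau$ is affine in $\tau\in\R^l$, then
$E_{q,\eps}(u_\tau)$ is smooth in $(q,\eps,\tau)$, also at $\eps=0$.} Indeed
$\gamma$ depends smoothly on these parameters.
\item[(c)] \emph{In the nilpotent approximation, $u$ steers $0$ to $\hE(u)$.}
Indeed, in the chart $\varphi_p$ we have
$\hX^Ix_j=\lim_{\eps\to0}\eps^{|I|-w_j}(X^Ix_j)\circ\delta_\eps$. This function
vanishes at $0$ if $|I|<w_j$, and it is the constant $X^Ix_j^p(p)$ if $|I|=w_j$.
So the same integration, carried out for the fields $\hX_i$, shows that the
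trajectory from $0$ stays bounded and ends at $\hE(u)$.
\end{itemize}

\emph{Distances.} Let $(q_h,\eps_h,x_h,y_h)\to(p,0,x,y)$ be a sequence with
$\eps_h>0$, and write $d_h$, $E_h$ for $d_{q_h,\eps_h}$, $E_{q_h,\eps_h}$. Since
$\hd$ is continuous, it is enough to prove that $d_h(x_h,y_h)\to\hd(x,y)$.

Given $\eta>0$, let $u_\sigma$ and $v_\tau$ be the families given by
Lemma~\ref{reg} for the pairs $(0,x)$ and $(x,y)$. The map
$$
(q,\eps,\sigma,\tau)\mapsto
\big(q,\ \eps,\ E_{q,\eps}(u_\sigma),\ E_{q,\eps}(u_\sigma v_\tau)\big)
$$
is smooth by (b). By (c), it sends $(p,0,\sigma_0,\tau_0)$ to $(p,0,x,y)$, and
its differential there is block triangular with surjective diagonal blocks.
Submersions are open, so for large $h$ it takes the value $(q_h,\eps_h,x_h,y_h)$
at a point where $\|v_\tau\|<\hd(x,y)+\eta$. Then $\eps_hv_\tau$ steers
$\varphi_{q_h}^{-1}(\delta_{\eps_h}x_h)$ to
$\varphi_{q_h}^{-1}(\delta_{\eps_h}y_h)$. Hence
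$\limsup d_h(x_h,y_h)\le\hd(x,y)$.

In particular $d_h(x_h,y_h)$ is bounded, and so is $d_h(0,x_h)$. By the
definition of $d$, there are then controls $u_h$, $v_h$ of bounded norm with
$$
E_h(u_h)=x_h,\qquad E_h(u_hv_h)=y_h,\qquad \|v_h\|\le d_h(x_h,y_h)+1/h .
$$
By (a), $\hE(u_h)\to x$ and $\hE(u_hv_h)\to y$. By (c),
$\hd(\hE(u_h),\hE(u_hv_h))\le\|v_h\|$. Hence $\hd(x,y)\le\liminf d_h(x_h,y_h)$.

\smallskip
\emph{Balls.} Set $A=\R^k\cap\hB_p$ and
$A_{q,\eps}=\delta_{1/\eps}\varphi_q(B_N(q,\eps))$. The sets $\hB_p$ and
$\delta_{1/\eps}\varphi_q(B(q,\eps))$ are the images of $\{\|u\|<1\}$ under $\hE$
and $E_{q,\eps}$, so by (a) they lie in a fixed compact set $K$. As $\varphi_q$
straightens $N$, we have $A_{q,\eps}=\{y\in K\cap\R^k\mid d_{q,\eps}(0,y)<1\}$.
Let $0<\eta<1$. For $(q,\eps)$ near $(p,0)$ we have $|d_{q,\eps}-\hd|<\eta$ on
$K\times K$, whence
$$
\delta_{1-\eta}A\subset A_{q,\eps}\subset\delta_{1+\eta}A .
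$$
The sets $\delta_{1\pm\eta}A$ have $\hd$-diameter $(1\pm\eta)\diam_{\hd}A$ and
Lebesgue measure $(1\pm\eta)^{Q_N}\Leb^k(A)$. On the other hand,
$$
\frac{\diam B_N(q,\eps)}{\eps}=\diam_{d_{q,\eps}}A_{q,\eps},\qquad
\frac{\mu(B_N(q,\eps))}{\eps^{Q_N}}=\int_{A_{q,\eps}}J_q(\delta_\eps y)\,dy,
$$
where $J_q$ is the density of $\mu$ in the chart $\varphi_q$, and
$J_q(\delta_\eps y)\to J_p(0)$ uniformly on $K\cap\R^k$. Since $\eta$ is
arbitrary, \eqref{lim} follows. The limits are finite and positive because $A$ is
a bounded neighborhood of $0$ in $\R^k$.
\end{proof}

\begin{remark}\label{indep}
If $q$ is kept equal to $p$, the proof applies to any chart which is privileged
at $p$ and straightens $N$. The left-hand sides in \eqref{lim} involve no chart,
so the numerator and the denominator of \eqref{theta} are the same in all such
charts.
\end{remark}

\subsection{Hausdorff volume}

\begin{theorem}[{Ghezzi and Jean \cite[Theorem~5.3]{GJ}}]\label{main}
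Let $\mu$ be a smooth volume on an equisingular submanifold $N$. The function
$\theta$ of \eqref{theta} is positive and continuous, and
$\cS^{Q_N}_N(E)=\int_E\theta\,d\mu$ for every Borel set $E\subset N$. In
particular:
\begin{enumerate}
\item $\dim_HN=Q_N$, so that $\mathrm{vol}^N_H=\cS_N^{Q_N}$;
\item $\mathrm{vol}^N_H$ is a Radon measure on $N$;
\item $\mathrm{vol}^N_H$ and $\mu$ are mutually absolutely continuous;
\item the Radon--Nikodym derivative $d\,\mathrm{vol}^N_H/d\mu$ is $\theta$, and
$$
\lim_{\eps\to0}\frac{\mathrm{vol}^N_H(N\cap B(p,\eps))}{\mu(N\cap B(p,\eps))}
=\theta(p)\qquad\text{for every }p\in N .
$$
\end{enumerate}
\end{theorem}

What remains to be done is purely metric. The next lemma plays the role of
\cite[Lemma~5.6]{GJ}. Its upper bound is Vitali's selection argument, which we
write out.

\begin{lemma}\label{cover}
Let $\mu$ be a Borel measure on a separable metric space $N$, let $Q>0$, and let
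$a,b:N\to(0,\infty)$. Assume that, for every $p\in N$,
$$
\frac{\diam B_N(q,r)}{r}\to a(p)\quad\text{and}\quad
\frac{\mu(B_N(q,r))}{r^Q}\to b(p)\qquad\text{as }(q,r)\to(p,0^+).
$$
Then $\theta=a^Q/b$ is continuous and $\cS^Q_N(E)=\int_E\theta\,d\mu$ for every
Borel set $E$.
\end{lemma}

\begin{proof}
Fix $p\in N$ and $\lambda\in(1,2)$. Choose $\rho>0$ such that
\begin{equation}\label{two}
\diam B_N(q,r)\asymp_\lambda a(p)\,r,\qquad
\mu(B_N(q,r))\asymp_\lambda b(p)\,r^Q
\qquad\text{if }d(p,q)<2\rho\text{ and }r<2\rho .
\end{equation}
Letting $r\to0$ gives $\theta(q)\asymp_{\lambda^{Q+1}}\theta(p)$ for these $q$. As
$\lambda$ is arbitrary, $\theta$ is continuous. Now let $V\subset B_N(p,\rho)$ be
open and let $0<\delta<\rho$.

A ball $B$ of diameter at most $\delta$ which meets $V$ has its center in
$B_N(p,2\rho)$, and its radius may be taken at most $2\delta$. By \eqref{two},
$\theta(p)\mu(B)\le\lambda^{Q+1}(\diam B)^Q$. Summing over a covering of $V$ gives
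$\theta(p)\mu(V)\le\lambda^{Q+1}\cS^Q_{N,\delta}(V)$.

For the opposite bound, go through the integers $j$ with $2^{-j}\le\delta/4$ in
increasing order. For each of them select a maximal family of balls of radius
$2^{-j}$, contained in $V$, disjoint from one another and from those already
selected. Call the selected balls $B_i=B_N(q_i,r_i)$. By \eqref{two},
$\sum_ir_i^Q\le\lambda\mu(V)/b(p)<\infty$. We claim that, for every $t>0$,
$$
V\subset\bigcup_iB_N(q_i,\lambda r_i)\ \cup\ \bigcup_{r_i<t}B_N(q_i,2r_i).
$$
Indeed, let $x\in V$ lie outside the first union. For large $j$ the ball
$B_N(x,2^{-j})$ is contained in $V$ and $2^{-j}\le(\lambda-1)t$, so this ball
misses every $B_i$ with $r_i\ge t$. By maximality it meets some $B_i$ with
$r_i\ge2^{-j}$. Then $r_i<t$ and $d(x,q_i)<2r_i$, as claimed. The second union
contributes at most $\sum_{r_i<t}(4r_i)^Q$, which tends to $0$ with $t$.
Therefore, by \eqref{two},
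$$
\cS^Q_{N,\delta}(V)\le\sum_i\big(\lambda^2a(p)\,r_i\big)^Q
\le\lambda^{2Q+1}\theta(p)\,\mu(V).
$$

Letting $\delta\to0$, we get $\cS^Q_N(V)\asymp_{\lambda^{2Q+1}}\theta(p)\mu(V)$.
Finite Borel measures on a metric space are outer regular, so the same holds for
every Borel set $E\subset B_N(p,\rho)$. Thus
$\cS^Q_N(E)\asymp_{\lambda^{3Q+2}}\int_E\theta\,d\mu$ for these sets. Countably
many of the balls $B_N(p,\rho)$ cover $N$, so by additivity the last relation
holds for all Borel sets. It remains to let $\lambda\to1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{blow}, Lemma~\ref{cover} applies with $Q=Q_N$. Hence
$\cS_N^{Q_N}=\theta\mu$, with $\theta$ positive and continuous. This measure is
nonzero, finite on compact sets, and has the same null sets as $\mu$, which gives
1, 2 and 3. The quotient in 4 is the mean of the continuous function $\theta$
over $B_N(p,\eps)$, so it tends to $\theta(p)$.
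\end{proof}

\section{Applications}\label{appl}

\subsection{Equiregular case}

A point $q$ is \emph{regular} if all the dimensions $\dim\bD^s$ are constant near
$q$. Each connected component $N$ of the set of regular points is open and
equisingular, and we write $Q(q)=Q_N$ for $q\in N$. In this case the diameter in
\eqref{theta} equals $2$. Indeed, if $w_j=1$, then $c=(\hX_ix_j)_i$ is a nonzero
constant vector. The function $x_j/|c|$ is $1$-Lipschitz for the nilpotent
distance, and it takes the values $\pm t$ at the points reached from $0$ in time
$t<1$ with the controls $\pm c/|c|$. Theorem~\ref{main} thus gives
\begin{equation}\label{regular}
\theta(q)=\frac{2^{Q(q)}}{\hat\mu^q(\hB_q)},
\end{equation}
and for $N=M$ we recover \cite[Theorem~3.1]{GJ}.

\begin{example}
The diameter need not be $2$ when $k<n$. In the Heisenberg group, with
$X_1=\partial_1-\frac{x_2}2\partial_3$ and $X_2=\partial_2+\frac{x_1}2\partial_3$,
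the $x_3$-axis is equisingular with $Q_N=2$. On this axis
$d(s,t)=2\sqrt{\pi|s-t|}$, so its unit ball has diameter $\sqrt2$ and length
$1/(2\pi)$. Hence $\cS^2_N=4\pi\Leb^1$.
\end{example}

\subsection{The density near the singular set}

The non-commensurability and the integrability criteria of \cite{GJ} are derived
from an estimate of \eqref{regular} which holds up to the singular set
\cite[Proposition~3.12]{GJ}. This estimate can also be proved without a Ball-Box
Theorem, and with a universal constant. We use the standard device of projecting
from a free nilpotent group, see for instance \cite{BL}. Related lower bounds for
the volume of unit balls are given in \cite{Ta}.

We need the usual description of the nilpotent approximation at a regular point
$q$ \cite{ABB,Bel,Mon}. It is the simply connected group whose Lie algebra is
$\mathfrak{gr}_q=\bigoplus_s\bD^s_q/\bD^{s-1}_q$, which has step at most $n$, and
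$\hX_i$ is the left-invariant field generated by $X_i(q)$. If $\mu$ is the measure
of a volume form $\omega$, then $\hat\mu^q$ is given in exponential coordinates by
the constant form $\hat\omega$ which $\omega_q$ induces on $\mathfrak{gr}_q$.

\begin{proposition}
There is a constant $C$, depending only on $m$ and $n$, such that at every
regular point $q$
$$
\hat\mu^q(\hB_q)\asymp_C\nu(q),\qquad\text{where}\quad
\nu(q)^2=\sum_{|I_1|+\dots+|I_n|=Q(q)}\omega_q(X_{I_1},\dots,X_{I_n})^2 .
$$
\end{proposition}

\begin{proof}
Let $\mathfrak f$ be the free nilpotent Lie algebra of step $n$ on generators
$\xi_1,\dots,\xi_m$, and let $B_{\mathfrak f}\subset\mathfrak f$ be the
sub-Riemannian unit ball of its group, in exponential coordinates. The
homomorphism $\pi:\mathfrak f\to\mathfrak{gr}_q$ with $\pi\xi_i=X_i(q)$ maps
trajectories to trajectories with the same control, so
$\hB_q=\pi(B_{\mathfrak f})$. Both $B_{\mathfrak f}$ and the ellipsoid
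$\mathcal E=\{\sum_{|I|\le n}t_I\xi_I\mid\sum t_I^2\le1\}$ are bounded
neighborhoods of $0$. Hence
$c^{-1}\mathcal E\subset B_{\mathfrak f}\subset c\,\mathcal E$ for some
$c=c(m,n)$, and $\hat\mu^q(\hB_q)\asymp_{c^n}\hat\mu^q(\pi\mathcal E)$. By the
Cauchy--Binet formula, $\hat\mu^q(\pi\mathcal E)^2$ equals
$\sum\hat\omega(\pi\xi_{I_1},\dots,\pi\xi_{I_n})^2$ up to a factor depending only
on $n$.

In a basis adapted to the flag at $q$, the vector $X_I(q)$ has only components of
weight at most $|I|$, and $\pi\xi_I$ retains those of weight exactly $|I|$. The
weights add up to $Q(q)$. Expanding the determinants, we see that
$\hat\omega(\pi\xi_{I_1},\dots,\pi\xi_{I_n})$ equals
$\omega_q(X_{I_1},\dots,X_{I_n})$ if $\sum_a|I_a|=Q(q)$, and is zero otherwise. So
the sum above is $\nu(q)^2$.
\end{proof}

\end{document}
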